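\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Biext}{\mathrm{Biext}}
\newcommand{\bBiext}{\mathbf{Biext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\li}{\mathrm{Lie}\,}
\newcommand{\spec}{\mathrm{Spec}\,}
\newcommand{\im}{\mathrm{im}}
\newcommand{\ot}{\otimes^{\mathbb{L}}}

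\begin{document}

\title[Biextensions and higher multi-extensions]
{Biextensions and higher multi-extensions of semi-abelian schemes by flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14L15; 14K05; 14F20}
\keywords{biextensions, multi-extensions, semi-abelian schemes, local cohomology}

\begin{abstract}
Let $S$ be a scheme and let $G_1,\dots,G_n$ be semi-abelian $S$-schemes, whose toric ranks may vary. Let $H$ be a commutative $S$-group scheme which is either flat and of finite presentation, or smooth. For $n\geq 3$ we prove that the fppf groups $\Ext^i(G_1\ot\cdots\ot G_n,H)$ vanish for all $i<n$. This range is optimal. For $n=2$ we prove that a biextension of $(G_1,G_2)$ by $H$ is determined by its generic fibres, which come from biextensions of abelian varieties by tori. These results extend Bertolin's theorem on biextensions of extensions of abelian schemes by tori.
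\end{abstract}

\maketitle

\section*{Introduction}

Biextensions first appeared in Mumford's work on formal groups \cite{Mu}. Grothendieck \cite[VII 3.6.5]{SGA7} identified the automorphisms and the isomorphism classes of biextensions of $(P,Q)$ by $H$ with the groups $\Ext^i(P\ot Q,H)$ for $i=0,1$, and he studied the case $H=\GG_m$. Bertolin \cite[Theorem C]{Be} treated three groups $G_j$ which are extensions of abelian schemes $A_j$ by tori $T_j$. She proved that over any base
\[\bBiext(G_1,G_2;G_3)\cong\bBiext(A_1,A_2;T_3).\]

Here we let the $G_j$ degenerate, we replace $G_3$ by a general flat group scheme, and we allow any number of factors and higher degrees. Let $S$ be an arbitrary scheme, let $G_1,\dots,G_n$ be semi-abelian $S$-schemes, and put
\[\Ext^i(G_1,\dots,G_n;H)=\Ext^i_{\mathrm{fppf}}(G_1\ot\cdots\ot G_n,H).\]
We say that a commutative $S$-group scheme \textbf{satisfies (F)} if it is flat and of finite presentation, or if it is smooth. We prove the following (Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}).

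\medskip
\textbf{Theorem A}: \emph{Let $n\geq 3$ and let $H$ satisfy {\rm(F)}. Then
\[\Ext^i(G_1,\dots,G_n;H)=0\qquad\text{for all } i<n.\]
For $m\geq1$, the $m$-torsion subgroup of $\Ext^n(G_1,\dots,G_n;H)$ is the group of multilinear morphisms $G_1[m]\times\dots\times G_n[m]\to H$.}

\medskip
\textbf{Theorem B}: \emph{Let $H$ satisfy {\rm(F)}. The category $\bBiext(G_1,G_2;H)$ is rigid, and restriction to the maximal points $\eta$ of $S$ gives an injection
\[\Biext^1(G_1,G_2;H)\hookrightarrow\prod_\eta \Hom(\GG_m,H_{\bar\eta})\otimes\Hom(A_{1,\bar\eta},A^*_{2,\bar\eta}),\]
where $A_{j,\bar\eta}$ is the abelian quotient of $G_{j,\bar\eta}$.}

\medskip
\textbf{Theorem C}: \emph{Let $H'$ satisfy {\rm(F)} and assume that its fibres at the maximal points of $S$ contain no nonzero torus. If $H$ is an extension of $H'$ by an $S$-torus $T$, then
\[\bBiext(G_1,G_2;H)\cong\bBiext(G_1,G_2;T).\]
If each $G_j$ is an extension of an abelian scheme $A_j$ by a torus, then for every $H$ satisfying {\rm(F)}
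\[\bBiext(G_1,G_2;H)\cong\bBiext(A_1,A_2;H).\]}

Bertolin's theorem is the case of \textbf{Theorem C} in which all toric ranks are constant and $H'$ is an abelian scheme. The range in \textbf{Theorem A} is optimal: over an algebraically closed field, $\Ext^n$ is nonzero whenever the $G_j$ are nonzero abelian varieties and $\dim H>0$ (Remark \ref{sharp}). We do not treat non-flat $H$.

In \cite{Be, Be2} biextensions are interpreted as bilinear morphisms of motives. From this point of view a multilinear morphism from $n$ semi-abelian schemes to $H$ is a class in degree $n-1$. Its source has weights $\leq -n$ and its target has weights $\geq -2$. Our results say that the weights predict the fppf groups correctly, with integral coefficients and over any base.

Earlier work in higher degree concerns one factor. Breen \cite{Br} proved torsion results for higher extensions over regular bases. Ribeiro and Rosengarten \cite{RR} proved that the sheaf $\underline{\Ext}^2(A,\GG_m)$ vanishes for an abelian scheme $A$ over any base. As in \cite{RR}, divisibility reduces our problem to a statement with rational coefficients. Over a field that statement follows from Breen's method of comparing the eigenvalues of multiplication by an integer.

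The difficulty is to pass from fields to singular bases. In \cite{Be} and \cite{RR} this is done through the infinitesimal neighbourhoods of a point. That method is not available here. The Poincar\'e biextension of a Tate curve is trivial on all infinitesimal neighbourhoods of the special fibre. Moreover Grothendieck's existence theorem has no analogue for cohomology classes of high degree. We use local cohomology instead. The main result of Section 1, Theorem \ref{structure}, says that the local cohomology sheaves of $H\otimes\QQ$ at a point of $S$ are successive extensions of algebraic groups over the residue field and of discrete sheaves. The existence theorem is needed only for line bundles. Section 2 deduces the three theorems by d\'evissage.

Several ideas of Section 1 have antecedents. Boutot's local Picard scheme \cite{Bo} is the prototype of Theorem \ref{structure}. Our elementary sheaves are modelled on the $1$-motivic sheaves of \cite{ABV}, and Lemma \ref{simple} on Rovinsky's irreducible representations \cite{Ro}. Alterations and Picard functors are combined in a similar way by Pepin Lehalleur \cite{PL}, who works in homotopy invariant categories, where $\GG_a$ and nilpotent functions are invisible. The approximation in Proposition \ref{picard} is in the style of Elkik \cite{El}.

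\section*{Notation}

All group schemes are commutative. A \textbf{semi-abelian} $S$-scheme is a smooth separated $S$-group scheme of finite presentation whose geometric fibres are extensions of abelian varieties by tori. Multiplication by $m\geq1$ on it is an fppf epimorphism, with kernel $G[m]$. The dual of an abelian variety $A$ is $A^*$. A \textbf{maximal point} is the generic point of an irreducible component. A category of biextensions is \textbf{rigid} if $\Biext^0=0$.

A group $\cG$ over a field is an \textbf{isogeny factor} of $\cG'$ if there are homomorphisms $\cG\to\cG'\to\cG$ whose composite is multiplication by a nonzero integer. Over a field, every abelian variety becomes an isogeny factor of a Jacobian after a finite extension.

We use that $\h^q_{\text{\'et}}(X,\GG_m)$ is torsion for $q\geq2$ when $X$ is regular and Noetherian \cite[II 1.4]{Gr}.

\section{Local cohomology of group schemes}

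\subsection{Traces}

The following lemma lets us treat flat groups like smooth ones after tensoring with $\QQ$.

\begin{lem}\label{trace}
Let $H$ be a group scheme locally of finite presentation over a scheme $S$.
\begin{description}
\item[$(a)$] For a finite locally free morphism $T'\to T$ of $S$-schemes, of rank $r$, there is a homomorphism $\mathrm{Tr}:H(T')\to H(T)$ which commutes with base change and is multiplication by $r$ on $H(T)$.
\item[$(b)$] On a quasi-compact quasi-separated $S$-scheme, the \'etale and fppf cohomology groups of $H$ agree after tensoring with $\QQ$.
\item[$(c)$] If $H$ is flat, $A$ is a strictly henselian local $S$-algebra and $I\subset A$ is an ideal, then $H(A)\to H(A/I)$ has torsion cokernel.
\end{description}
\end{lem}

\begin{proof}
$(a)$ This is Deligne's construction \cite[XVII 6.3]{SGA4}. For $x\in H(T')$, the morphism $(t_i)\mapsto\sum x(t_i)$ on the $r$-th power of $T'/T$ factors uniquely through the symmetric power. Compose it with the section of the symmetric power given by the determinant. The stated properties follow from the uniqueness.

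$(b)$ We show by induction on $q\geq1$ that $\h^q_{\mathrm{fppf}}(A,H)$ is torsion for every strictly henselian $A$. A class $c$ is killed by a finite free cover $\nu:\spec A'\to\spec A$. By induction the fppf sheaves $\R^j\nu_*H$ are torsion for $0<j<q$. The Leray spectral sequence then shows that the image of $c$ in $\h^q(A,\nu_*H)$ is torsion. Apply the trace.

$(c)$ Let $I\neq A$ and $x\in H(A/I)$. Choose functions near the origin of the closed fibre of $H_A$ which restrict to a system of parameters of that fibre. The fibre is Cohen--Macaulay and $A$ is henselian. Hence the local component $Z_0$ of their zero scheme is finite and free over $A$, say of rank $r$. The translate $x+Z_{0,A/I}$ is defined near its closed point by functions of the same kind. Lifting them gives a finite free $Z\subset H_A$ with $Z_{A/I}=x+Z_{0,A/I}$. The difference of the traces of the inclusions of $Z$ and $Z_0$ lifts $rx$.
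\end{proof}

\subsection{Supports and discrete sheaves}

In the rest of Section 1, base schemes are of finite type over $\ZZ$ or are localizations of such schemes. The dimension of a point is the dimension of its closure in the scheme of finite type.

A \textbf{sheaf on $S$} means an \'etale sheaf of $\QQ$-vector spaces on the category of \emph{smooth $S$-schemes of finite type}. Complexes are bounded below and are viewed in the derived category. A group scheme $H$ gives a sheaf $H_\QQ=H\otimes\QQ$. A coherent module $M$ gives the sheaf $X\mapsto\Gamma(X,M\otimes\cO_X)\otimes\QQ$.

A \textbf{test ring} is a strict henselization $A$ of a smooth $S$-scheme at a point. Exactness is checked on the stalks $F(A)$. For $g:Y\to S$ we put $(g_*F)(X)=F(X\times_SY)$. The functors $\R^qg_*$ are computed on small \'etale sites and commute with filtered colimits. They vanish for $q>0$ if $g$ is finite.

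If $i$ is a closed immersion, smooth schemes and their morphisms lift along $i$ locally for the \'etale topology. Hence $i_*$ is fully faithful, and every subquotient of $i_*F$ is the direct image of a subquotient of $F$.

For $t\in S$ put $S_t=\spec\cO_{S,t}$, and consider
\[i_t:\spec k(t)\to S_t,\qquad \iota_t:S_t\to S.\]
For a complex $C$ let $C^{(t)}=\R\Gamma_{\{t\}}(C|_{S_t})$ be the complex of local sections with support over $t$. We denote its cohomology sheaves, which are sheaves on $S_t$, by $\cH^q_t(C)$. The filtration by the dimension of supports in $S$ is finite, and it gives triangles
\begin{equation}\label{cousin}
\R\Gamma_{\leq e-1}C\longrightarrow \R\Gamma_{\leq e}C\longrightarrow\bigoplus_{\dim t=e}\R\iota_{t*}C^{(t)}.
\end{equation}
In particular, a sheaf $F$ with $\cH^0_t(F)=0$ for all $t$ is zero.

A sheaf $F$ is \textbf{discrete} if it is the inverse image of a sheaf on the small \'etale site of $S$. Equivalently, $F(A_0)\to F(A)$ is bijective for every test ring $A$, where $A_0$ is the corresponding strict henselization of $S$. Smooth morphisms have \'etale local sections, so this map is injective for every sheaf. Applying this to quotients shows that discrete sheaves are stable under subquotients, extensions and direct sums.

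\begin{lem}\label{discrete}
Let $F$ be a discrete sheaf on $Y$.
\begin{description}
\item[$(a)$] For $g:Y\to S$ the sheaves $\R^qg_*F$ are discrete.
\item[$(b)$] If $X\to Y$ is smooth of finite type with nonempty geometrically connected fibres, then $\h^q(Y,F)=\h^q(X,F)$ for all $q$.
\end{description}
\end{lem}

\begin{proof}
Let $y:\spec L\to S$ be a field-valued point and let $\Lambda$ be a discrete sheaf on $\spec L$. A smooth $L$-scheme $X$ is normal, and higher Galois cohomology is torsion. So $\Lambda$ on $X$ is the derived direct image from the generic points, and $\h^q(X,\Lambda)=0$ for $q>0$. Thus $\R y_*\Lambda=y_*\Lambda$. This sheaf is discrete, because the morphisms $\spec A\to\spec A_0$ have connected geometric fibres \cite[XV 2.1]{SGA4}. Both assertions follow for sheaves of the form $y_*\Lambda$.

In general, suppose that the stalks of $F$ vanish at the points of dimension $>e$. The kernel and the cokernel of $F\to\bigoplus_{\dim y=e}y_*(F|_y)$ are discrete, and their stalks vanish at the points of dimension $\geq e$. We conclude by induction on $e$.
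\end{proof}

\subsection{The case in which the base is a field}

A \textbf{simple group} over a field $k$ is one of the following: a simple torus, a simple abelian variety, or $\GG_a$ if $k$ has characteristic $0$.

Let $\cG$ be a $k$-group scheme locally of finite type. Morphisms from smooth schemes to $\cG$ factor through its largest smooth subgroup \cite[C.4.1]{CGP}, whose sheaf of components is discrete. In characteristic $p$, a smooth connected group is an extension of a group killed by a power of $p$ by a semi-abelian variety. By the theorems of Chevalley and Poincar\'e, $\cG_\QQ$ therefore has a finite filtration whose graded pieces are discrete or come from simple groups.

\begin{lem}\label{simple}
If $\cG$ is a simple group, every proper subsheaf of $\cG_\QQ$ is discrete.
\end{lem}

\begin{proof}
Let $N\subset\cG_\QQ$ be a subsheaf which is not discrete. It contains a morphism $a:X\to\cG$, with $X$ smooth and connected, which is not constant on the geometric components of $X$. Restricting $a$, we may assume that $X$ is a smooth affine curve. The differences of values of $a$ on the geometric components generate a nonzero smooth connected $k$-subgroup, which must be $\cG$.

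Let $K$ be the function field of $\cG$, and let $K^s\subset\bar K$ be its separable and algebraic closures. The generic point $\gamma\in\cG(K)$ is a sum of points $\pm a(P)$ with $P\in X(\bar K)$. We claim that each $a(P)$ belongs to the stalk $N(K^s)$, viewed inside $\cG(\bar K)\otimes\QQ$. This is clear if $P\in X(K^s)$. So we may assume that the characteristic is positive, and then $\cG$ is semi-abelian.

View $P$ as a closed point of the regular compactification $\bar X$ of its component in $X_{K^s}$. On the affine curve $\bar X\setminus\{P\}$ choose a function $u_0\neq0$ vanishing on the boundary $\bar X\setminus X$, and a function $v$ with $dv\neq0$. One of $u_0$ and $u_0v$ has nonzero differential; call it $u$. Then $u:\bar X\to\PP^1$ is generically \'etale, its only pole is $P$, and it sends the boundary to $0$. The trace of $a$ along $u$ is a morphism $\PP^1\setminus\{0\}\cong\Af^1\to\cG_{K^s}$, so it is constant. Its value at $\infty$ is $\deg(u)\,a(P)$. Its value at a general rational point is a sum of values of $a$ on $X(K^s)$. This proves the claim.

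Hence $\gamma\in N(K^s)$, and the identity of $\cG$ lies in $N$ over a dense open subset $V$. Subtraction $V\times V\to\cG$ is smooth and surjective, so $N=\cG_\QQ$.
\end{proof}

A sheaf on $S_t$ is \textbf{elementary} if it has a continuous well-ordered increasing filtration with graded pieces $i_{t*}F$, where each $F$ is either discrete or the quotient $\cG_\QQ/\Gamma$ of a simple $k(t)$-group by a discrete subsheaf. By Lemma \ref{simple}, elementary sheaves are stable under subquotients, extensions and direct sums, hence under colimits.

A complex $C$ on a scheme $S$ of finite type over $\ZZ$ is \textbf{admissible} if $\cH^q_t(C)$ is elementary for all $q$ and $t$. A group scheme $H$ is admissible if $H_\QQ$ is. Admissibility is local for the Zariski topology. It is stable under cones, direct summands and filtered colimits of sheaves. The following are admissible.
\begin{itemize}
\item Discrete sheaves, by Lemma \ref{discrete}.
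\item Coherent modules. Their local cohomology modules at $t$ have well-ordered filtrations with graded pieces $k(t)$, so the sheaves $\cH^q_t$ are built from $i_{t*}\GG_{a,\QQ}$.
\item The complexes $\R s_*E$, where $s\in S$ and $E$ is a complex on $\spec k(s)$ with elementary cohomology. Indeed $(\R s_*E)^{(t)}$ is $i_{s*}E$ for $t=s$ and is zero otherwise.
\item The group $\GG_m$ on a regular integral scheme $Y$. If $\eta$ is the generic point, there is a triangle
\begin{equation}\label{div}
\GG_{m,\QQ}\longrightarrow\R\eta_*\GG_{m,\QQ}\longrightarrow\bigoplus_{\mathrm{codim}\,y=1}y_*\QQ,
\end{equation}
because smooth $Y$-schemes are regular. Its last term is discrete.
\end{itemize}

\begin{prop}\label{push}
If $g:Y\to S$ is a morphism of schemes of finite type over $\ZZ$, then $\R g_*$ preserves admissibility.
\end{prop}

\begin{proof}
By \eqref{cousin} and the definition of elementary sheaves, it suffices to treat $\R y_*F$, where $y\in Y$ and $F$ is discrete or simple over $L=k(y)$. Put $s=g(y)$ and $k=k(s)$, and let $h:\spec L\to\spec k$. Since $\R g_*\R y_*F=\R s_*\R h_*F$, we must show that the sheaves $\R^qh_*F$ are elementary.

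For discrete $F$ use Lemma \ref{discrete}. For $\GG_a$ we obtain a direct sum of copies of $\GG_a$ in degree $0$. In the other cases the trace allows us to replace $L$ by a finite extension.

For tori we may thus assume $F=\GG_{m,\QQ}$. By \cite[Theorem 4.1]{dJ1} we may also assume that $L$ is the function field of a smooth projective geometrically connected variety $V$ over a finite extension $k'$ of $k$. By \eqref{div} and Lemma \ref{discrete}, we may replace $\spec L$ by $V$. The higher direct images of $\GG_{m,\QQ}$ from $V$ to $k$ are given by the Weil restrictions of $\GG_m$ and $\Pic_{V/k'}$ in degrees $0$ and $1$, and vanish in higher degrees. They are elementary.

For abelian varieties we may assume that $F$ comes from the Jacobian of a smooth projective curve $\pi:X\to\spec L$ with a rational point. We have
\[\R\pi_*\GG_{m,\QQ}\cong\GG_{m,\QQ}\oplus(\Pic_{X/L})_\QQ[-1],\]
and the quotient of $\Pic_{X/L}$ by the Jacobian is discrete. So the result follows from \eqref{div} on $X$ and the case of $\GG_m$ over the field $L(X)$.
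\end{proof}

\subsection{Models}

In this subsection $S=\spec R$ is integral, with function field $K$. For $0\neq f\in R$ we write $U=\spec R[1/f]$. A \textbf{model} of a smooth connected $K$-group $\cG$ is a smooth separated $S$-group scheme of finite type, with connected fibres and generic fibre $\cG$.

If $H$ is a model, the dilatations $H(f^N)$ of its zero section are models of the same group \cite{MRR}. On flat $S$-schemes, $H(f^N)$ represents the points of $H$ which are zero modulo $f^N$. The morphism $H(f^{N+1})\to H(f^N)$ is zero over $V(f)$.

\begin{lem}\label{models}
Every smooth connected $K$-group has a model. An exact sequence $0\to\cG'\to\cG\to\cG''\to0$ of such groups extends to a smooth surjection of models $H\to H''$ whose kernel is a model of $\cG'$.
\end{lem}

\begin{proof}
Choose local parameters $x_1,\dots,x_g$ at the origin of $\cG$. A small affine neighbourhood $W$ of the origin is \'etale over $\Af^g$. It has a presentation
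\[\cO(W)=K[x,y]/(y_j-P_j(x,y)),\qquad P_j\in(x,y)^2,\]
where the origin is $x=y=0$ and the Jacobian with respect to $y$ is invertible. Choose $f$ so that these data, and the finitely many data used below, spread out over $U$.

For $N$ large, the substitution $x=f^Nx'$, $y=f^Ny'$ gives equations $y'_j=fP'_j(x',y')$ with coefficients in $R$. They define a scheme $W_N$, \'etale over $\Af^g_S$, which is $W_U$ over $U$ and $\Af^g$ over $V(f)$. Glue $W_N$ to $\cG_U$ along $W_U$. The result $H$ is smooth, separated and of finite type, with geometrically connected fibres.

Let $\mathfrak m$ be the maximal ideal at the origin of $\cG^r$. An element $h\in\mathfrak m^2$ has the form $Q/(1+Q')$, where $Q$ and $Q'$ are polynomials in the coordinates, of order $\geq2$ and $\geq1$. For $N$ large, $f^{-N}h$ is therefore regular near the fibre of $W_N^r$ over $V(f)$ and vanishes on that fibre. The functions $y_j$ lie in $\mathfrak m^2$. Now let $H''$ be built from $\cG''$ in the same way, with the same $f$ and $N$. It follows that a pointed morphism $\cG^r\to\cG''$ whose differential has coefficients in $R$ extends to $H^r\to H''$ for $N$ large. Over $V(f)$ the extension is the linear map given by that differential.

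Applied to addition and inversion, this makes $H$ a model. Apply it also to $\cG\to\cG''$, taking the parameters of $\cG''$ among those of $\cG$. Then $H\to H''$ is a linear projection over $V(f)$. Hence it is smooth and surjective, and its kernel has connected fibres.
\end{proof}

\begin{lem}\label{extend}
Let $H_1,H_2$ be $S$-group schemes of finite type, let $P\subset H_{1,U}$ be a closed subgroup and let $\varphi:P\to H_{2,U}$ be a homomorphism. There is an $N$ with the following property. Let $A$ be a flat local $R$-algebra in which $f$ is not a unit. Let $y\in H_1(A)$ be zero modulo $f^N$, with $y_U\in P(A[1/f])$. Then $\varphi(y_U)$ extends to a unique point of $H_2(A)$ which is zero modulo $f$.

In particular, if $H_1$ is a model, every homomorphism $H_{1,K}\to H_{2,K}$ extends to a homomorphism $H_1(f^N)\to H_2$ for some $f$ and $N$.
\end{lem}

\begin{proof}
Working locally on $S$, choose affine open subsets $V_i\subset H_i$ containing the zero sections. Let $I$ be the ideal of the zero section of $V_1$, and let $z_k$ be generators of $\cO(V_2)$ which vanish on the zero section. There is an $h\in1+I[1/f]$ such that $\varphi$ maps $P\cap V_1\cap\{h\neq0\}$ into $V_2$. On this set $\varphi^*z_k=b_k/h^e$ with $b_k\in I[1/f]$.

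The point $y$ factors through $V_1$ and sends $I$ into $f^NA$. For $N$ large we get $y^*h\in1+fA$ and $y^*b_k\in fA$, which gives the extension. It is unique because it factors through $V_2$.

For the last assertion, spread out the homomorphism over some $U$, and apply the first assertion to the local rings of $H_1(f^N)$ over $V(f)$. By uniqueness the extensions glue and are additive.
\end{proof}

\subsection{The case in which the support has smaller dimension}

We shall prove the following statement by induction on $d$.
\begin{itemize}
\item[$(P_d)$] Every flat group scheme of finite type, over a scheme of finite type over $\ZZ$ of dimension $\leq d$, is admissible.
\end{itemize}
The statement $(P_{-1})$ is empty. The next proposition is the key to the induction.

\begin{prop}\label{trunc}
Assume $(P_e)$. Let $C$ be an admissible complex on $S$ which vanishes outside a closed subset of dimension $\leq e$. Then its cohomology sheaves are admissible. In particular, admissible sheaves with such a support are stable under kernels, images and cokernels.
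\end{prop}

\begin{proof}
We may assume that $S$ is affine and that $C$ lies in degrees $\geq0$. It suffices to treat $F=\cH^0(C)$, since we can then repeat the argument for $\tau^{\geq1}C$. By Zorn's lemma $F$ has a maximal admissible subsheaf $M$. Replacing $C$ by the cone of $M\to C$, we may assume that $F$ has no nonzero admissible subsheaf. We must show that $F=0$.

Suppose not. Choose a point $t$ of minimal dimension with $\cH^0_t(F)\neq0$, and let $i:Z\to S$ be its reduced closure. The sheaf $F$ has no nonzero section over an \'etale $S$-scheme, since such a section generates a discrete subsheaf. So the elementary sheaf $\cH^0_t(F)=\cH^0_t(C)$ has no nonzero discrete subsheaf. It therefore contains a nonzero sheaf $i_{t*}(\cG_\QQ/\Gamma)$, with $\cG$ simple and $\Gamma$ discrete.

Let $C'$ be the colimit of the complexes $\R\Gamma_{Z'}C$ over the proper closed subsets $Z'$ of $Z$. Then $C'^{(u)}=C^{(u)}$ for $u\in Z\setminus\{t\}$, and $C'^{(u)}=0$ for all other $u$. By the minimality of $t$, the complex $C'$ lies in degrees $\geq1$. Put $Q=\cH^1(C')$. Each sheaf $\cH^0_u(Q)=\cH^1_u(C')$ is elementary, and there is an exact sequence
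\[0\longrightarrow\Gamma_ZF\longrightarrow\iota_{t*}\cH^0_t(F)\longrightarrow Q.\]

Let $H$ be a model of $\cG$ over $Z$. By adjunction $i_*H_\QQ$ maps to the middle term, and hence to $Q$. The image is the direct image of a quotient of $H_\QQ$, and this quotient is generated by the single section $\mathrm{id}\in H(H)$. So the image has closed support, and this support does not contain $t$. Choose $0\neq f\in\cO(Z)$ vanishing on the support. Put $M_N=i_*H(f^N)_\QQ$, and let $\psi_N:M_N\to Q$ be the induced morphism.

We claim that $\psi_N=0$ for $N$ large. The supports of the images of the $\psi_N$ form a decreasing sequence of closed sets, which becomes constant. Suppose that the limit is nonempty, and let $u$ be a maximal point of it. For $N$ large, the image of $\psi_N|_{S_u}$ is a nonzero subsheaf of $\cH^0_u(Q)$. Let $(E_\alpha)$ be a well-ordered filtration which exhibits $\cH^0_u(Q)$ as elementary. Let $\alpha_N$ be the least index such that $E_{\alpha_N}$ contains this image. Since the image is generated by one section, $\alpha_N$ is a successor. We get a morphism
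\[M_N|_{S_u}\longrightarrow E_{\alpha_N}/E_{\alpha_N-1}=i_{u*}F'.\]
Since $i_*$ is fully faithful, it is determined by a section of $F'$ over the fibre $H(f^N)_u$, and this section vanishes at the origin. As $f(u)=0$, the morphism $H(f^{N+1})_u\to H(f^N)_u$ is zero. So the displayed morphism vanishes on $M_{N+1}$, and $\alpha_{N+1}<\alpha_N$. This gives an infinite decreasing sequence of ordinals, which is impossible. The claim follows.

For $N$ large we thus obtain a nonzero morphism $M_N\to F$. As $M_N$ embeds in $\iota_{t*}i_{t*}\cG_\QQ$, the kernel of this morphism embeds in $\iota_{t*}i_{t*}\Gamma$, and so it is discrete. The sheaf $M_N$ is admissible by $(P_e)$ and Proposition \ref{push}. Hence its image is a nonzero admissible subsheaf of $F$, a contradiction.
\end{proof}

We now use $(P_{d-1})$ to reduce $(P_d)$ to a question on generic fibres.

\begin{lem}\label{normal}
Assume $(P_{d-1})$. Let $\dim S\leq d$ and let $H$ be a flat $S$-group scheme of finite type. If $H$ is admissible over the normalization of $S_{\mathrm{red}}$, it is admissible over $S$.
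\end{lem}

\begin{proof}
Let $i:S_0\to S$ be defined by an ideal $I$ of square zero, and let $\omega$ be the conormal module of the zero section of $H$. Lemma \ref{trace}$(c)$ gives an exact sequence
\begin{equation}\label{nil}
0\longrightarrow\underline{\Hom}(\omega,I)_\QQ\longrightarrow H_\QQ\longrightarrow i_*H_\QQ\longrightarrow0,
\end{equation}
whose first term comes from a coherent module. So we may assume that $S$ is reduced.

Let $\nu:S'\to S$ be the normalization. Let $i:Z\to S$ and $i':Z'\to S$ be the closed subschemes of $S$ and $S'$ defined by the conductor $I$. Both have dimension $<d$. It suffices to prove that
\[0\longrightarrow H_\QQ\longrightarrow\nu_*H_\QQ\oplus i_*H_\QQ\longrightarrow i'_*H_\QQ\longrightarrow0\]
is exact. Surjectivity follows from Lemma \ref{trace}$(c)$. Let $A$ be a test ring over a point of $Z$, and put $A'=A\otimes\cO_{S'}$. Then $A=A'\times_{A'/IA'}A/IA$. A compatible pair of points of $H$ factors through any affine open subset containing the image of the closed point of $A/IA$. Hence it comes from a unique point of $H(A)$.
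\end{proof}

\begin{lem}\label{generic}
Assume $(P_{d-1})$. Let $S$ be integral and affine of dimension $d$, with function field $K$. Let $H$ be a flat $S$-group scheme of finite type, and let $H'$ be a model of the largest smooth connected subgroup $\cG$ of $H_K$. Then $H$ is admissible if and only if $H'$ is.
\end{lem}

\begin{proof}
By Lemma \ref{extend} a dilatation of $H'$ maps to both $H$ and $H'$. So we may assume that $\cG\subset H_K$ extends to a homomorphism $H'\to H$. This is injective on smooth $S$-schemes. Choose $f$ so that $H'_U\to H_U$ is a closed immersion. Let $m\geq1$ kill the group of components of the largest smooth subgroup of $H_K$. Then $mH(X)\subset H'(X)$ for every smooth $U$-scheme $X$.

Apply Lemma \ref{extend} to the identity of $P=H'_U\subset H_U$. It gives an $N$ such that, for $i:V(f^N)\to S$, the kernel of $H_\QQ\to i_*H_\QQ$ is contained in $H'_\QQ$. By Lemma \ref{trace}$(c)$,
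\[H_\QQ/H'_\QQ=\mathrm{coker}(i_*H'_\QQ\to i_*H_\QQ).\]
This sheaf is admissible by $(P_{d-1})$ and Propositions \ref{push} and \ref{trunc}.
\end{proof}

Under the hypotheses of Lemma \ref{generic}, we call a smooth connected $K$-group \textbf{admissible over $S$} if one of its models, and hence each of them, is admissible.

\begin{lem}\label{devissage}
Assume $(P_{d-1})$, and let $S$ be integral and affine of dimension $d$.
\begin{description}
\item[$(a)$] Groups admissible over $S$ are stable under extensions and isogeny factors.
\item[$(b)$] Let $S'$ be the normalization of $S$ in a finite extension $K'$ of $K$. If $\cG_{K'}$ is admissible over $S'$, then $\cG$ is admissible over $S$.
\end{description}
\end{lem}

\begin{proof}
$(a)$ For extensions use Lemma \ref{models}. Let $\cG\to\cG'\to\cG$ be multiplication by $m\neq0$, with $\cG'$ admissible over $S$. By Lemma \ref{extend} these maps extend to models $H_1\to H'\to H_2$, where $H_1$ is a dilatation of $H_2$. The composite is $m$ times the inclusion. The quotient $H_{2,\QQ}/H_{1,\QQ}$ is admissible by $(P_{d-1})$. So the map $\cH^q_t(H_{1,\QQ})\to\cH^q_t(H_{2,\QQ})$ has elementary kernel. It factors through $\cH^q_t(H'_\QQ)$, so its image is elementary too. Thus $H_1$ is admissible.

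$(b)$ Adjoining suitable integral generators of $K'$ one at a time gives an integral scheme $S''$, finite and locally free over $S$, with normalization $S'$. A model $H$ of $\cG$ is admissible over $S''$ by Lemma \ref{normal}. By Lemma \ref{trace}$(a)$, $H_\QQ$ is a direct summand of the direct image from $S''$. Apply Proposition \ref{push}.
\end{proof}

\subsection{The case of tori and abelian varieties}

Both cases will follow from one computation of a Picard sheaf.

\begin{prop}\label{picard}
Assume $(P_{d-1})$. Let $S=\spec R$ be integral of dimension $d$, and let $g:Y\to S$ be projective, with $Y$ regular and integral and $g_*\cO_Y=\cO_S$. Assume that one of the following holds:
\begin{description}
\item[$(i)$] $g$ is birational, and $J=0$;
\item[$(ii)$] $Y_K$ is a smooth geometrically connected curve with a rational point, and $J$ is a model of its Jacobian.
\end{description}
Assume also that $\GG_m$ is admissible on all schemes of dimension $<\dim Y$. Then $J_\QQ$ embeds in $\R^1g_*\GG_{m,\QQ}$ with admissible quotient.
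\end{prop}

\begin{proof}
We work with the integral sheaf $F=\R^1g_*\GG_m$ and tensor with $\QQ$ at the end.

The scheme $Y\times_SJ$ is regular. So the Poincar\'e bundle, normalized along the rational point and along the origin, extends to a line bundle $\cP$ on it. We may take $\cP$ trivial on $Y\times0$. Since $J^2$ is smooth with geometrically connected fibres, a divisor of $Y\times_SJ^2$ which misses the generic fibre over $S$ comes from $Y$. Hence a line bundle on $Y\times_SJ^2$ which is trivial on that fibre and on $Y\times0$ is trivial. It follows that $j\mapsto j^*\cP$ is a homomorphism $J(A)\to\Pic(Y_A)$ for every $R$-algebra $A$. The resulting morphism $J\to F$ is injective on smooth $S$-schemes. Its differential $\kappa:\li J\to\h^1(Y,\cO_Y)$ is generically bijective.

Choose $f\neq0$ which kills $\mathrm{coker}\,\kappa$ and the modules $\h^q(Y,\cO_Y)$ for $q\geq2$. Choose it also so that over $U$ the morphism $g$ is an isomorphism in case $(i)$, and a smooth curve with Jacobian $J_U$ in case $(ii)$. Then $F/J$ is discrete over $U$.

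Let $A$ be a test ring over a point of $V(f)$, and let $\hat A$ be its $f$-adic completion. Write $\cO=\cO_{Y_A}$, and let $Y_a\subset Y_A$ be defined by $f^a$. As $f$ is a nonzerodivisor in $\cO$, we have exact sequences
\[0\to\h^q(\cO)/f^3\to\h^q(\cO/f^3)\to\h^{q+1}(\cO)[f^3]\to0.\]
So $f^2$ kills $\h^2(\cO/f^3)$, and $f^2\h^1(\cO/f^3)$ lies in the image of $\li J\otimes A$. For $a\geq5$ consider the natural map
\[\theta:f^a\cO/f^{a+3}\cO\longrightarrow f^{a-2}\cO/f^{a+1}\cO.\]
Both terms are ideals of square zero, and $\theta$ is identified with multiplication by $f^2$ on $\cO/f^3$.

We use the following form of Artin approximation, which follows from Popescu's theorem \cite{Po} because $A$ is excellent and henselian. For a functor on $A$-algebras commuting with filtered colimits, every point over $\hat A$ is congruent, modulo any given power of $f$, to a point over $A$.

\emph{Claim 1: the groups $\Pic(Y_A)$ and $\Pic(Y_7)$ have the same image in $\Pic(Y_5)$.} Let $L\in\Pic(Y_a)$ with $a\geq7$. The obstruction to lifting $L|_{Y_{a-2}}$ to $Y_{a+1}$ is the image under $\theta$ of the obstruction to lifting $L$ to $Y_{a+3}$. So it vanishes. Starting from $L_7\in\Pic(Y_7)$, we obtain $L_a\in\Pic(Y_a)$ such that $L_{a+1}$ and $L_a$ agree on $Y_{a-2}$. They define a formal line bundle extending $L_7|_{Y_5}$. By Grothendieck's existence theorem it comes from $Y_{\hat A}$. Approximation gives a line bundle on $Y_A$ with the same restriction to $Y_5$.

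\emph{Claim 2: a line bundle $L$ on $Y_A$ which is trivial on $Y_5$ comes from $J(A)$.} Suppose that $L$ is trivial on $Y_a$, with $a\geq5$. Then $L|_{Y_{a+3}}$ comes from $\h^1(f^a\cO/f^{a+3}\cO)$. Applying $\theta$ shows that $L|_{Y_{a+1}}$ comes from $f^{a-2}\kappa(\xi)$ for some $\xi\in\li J\otimes A$. The element $f^{a-2}\xi$ defines a point of $J(A/f^{a+1})$, which lifts to a point $j\in J(A)$. Then $j$ is zero modulo $f^{a-2}$, and $L\otimes j^*\cP^{-1}$ is trivial on $Y_{a+1}$. Iterating and summing, we find $\hat\jmath\in J(\hat A)$ such that $L\cong\hat\jmath^*\cP$ on every $Y_a$. By the theorem on formal functions they are isomorphic on $Y_{\hat A}$. Approximating $\hat\jmath$ together with this isomorphism proves the claim.

Let $F_a$ be the first direct image on $S$ of $\GG_m$ on the subscheme $V(f^a)\subset Y$. Its stalk at $A$ is $\Pic(Y_a)$. By the last hypothesis and Propositions \ref{push} and \ref{trunc}, $F_{a,\QQ}$ is admissible. Put $F'=J+\ker(F\to F_5)$. By Claim 2, $F'/J$ has zero stalks over $V(f)$. It is discrete over $U$, and hence it is discrete. Let $i:V(f^5)\to S$. By Claim 1 and the smoothness of $J$,
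\[F/F'\cong\im(F_7\to F_5)\big/\im(i_*J\to F_5).\]
After tensoring with $\QQ$, this sheaf is admissible by $(P_{d-1})$ and Proposition \ref{trunc}.
\end{proof}

We need two consequences of de Jong's theory, for an integral affine scheme $S$ of finite type over $\ZZ$.
\begin{enumerate}
\item There is a projective alteration of $S$ with regular source. One can also make the inverse image of a given proper closed subset a strict normal crossings divisor (\cite{dJ1}, \cite[Theorem 1.2.5]{Te}).
\item Let $X$ be a smooth projective geometrically connected curve over the function field of $S$. There are a regular projective alteration $S_1\to S$ and a projective morphism $Y\to S_1$, with $Y$ regular and integral, whose generic fibre is a smooth geometrically connected curve which has a rational point and dominates $X$.
\end{enumerate}
For (2), one alters $X$ to a split semi-stable curve by \cite[Theorem 2.4]{dJ2} and \cite[Theorem 5.8]{dJ1}. One then alters the base to obtain a rational point, applies (1) to the discriminant, and resolves the total space by \cite[Proposition 3.6]{dJ1}.

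\begin{thm}\label{structure}
Every flat group scheme of finite type over a scheme of finite type over $\ZZ$ is admissible.
\end{thm}

\begin{proof}
Assume $(P_{d-1})$. For $g:Y\to S$ as in Proposition \ref{picard}, the regularity of $Y$ gives a triangle
\begin{equation}\label{tri}
\GG_{m,\QQ}\longrightarrow\R g_*\GG_{m,\QQ}\longrightarrow\R^1g_*\GG_{m,\QQ}[-1].
\end{equation}
Its middle term is admissible by \eqref{div} and Proposition \ref{push}.

We first show that $\GG_m$ is admissible on every $S$ of dimension $d$. By Lemma \ref{normal} we may assume that $S$ is integral and affine. Choose a regular alteration $g:Y\to S$. By Lemma \ref{devissage}$(b)$ we may replace $S$ by its normalization in the function field of $Y$. We are then in case $(i)$ of Proposition \ref{picard}. The third term of \eqref{tri} is admissible, and hence so is the first.

Next let $S$ be integral and affine of dimension $d$, and let $B$ be an abelian variety over its function field. By (2) and Lemma \ref{devissage}$(b)$, we may assume that we are in case $(ii)$ of Proposition \ref{picard}, and that $B$ is an isogeny factor of $J_K$. Here $\dim Y=d+1$, so the last hypothesis of that proposition holds by the previous paragraph. Now the first two terms of \eqref{tri} are admissible, and hence so is the third. By Proposition \ref{picard}, $J$ is admissible. By Lemma \ref{devissage}$(a)$, $B$ is admissible over $S$.

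The group $\GG_a$ is admissible because it is coherent. After a finite extension of the field, every smooth connected group is a successive extension of copies of $\GG_a$, copies of $\GG_m$ and an abelian variety. By Lemma \ref{devissage} every such group is admissible over $S$. Lemmas \ref{generic} and \ref{normal} now give $(P_d)$.
\end{proof}

\section{Multi-extensions and biextensions}

Let $S$ be an arbitrary scheme and let $G_1,\dots,G_n$ be semi-abelian $S$-schemes, with $n\geq2$.

An abelian sheaf $G$ in a topos has a functorial resolution whose terms are finite sums of sheaves $\ZZ[G^r]$, with differentials given by universal formulas. This is the Breen--Deligne resolution (\cite[Theorem 4.10]{Sch}, \cite[\S2]{RR}). Tensoring these resolutions gives a first quadrant spectral sequence
\begin{equation}\label{BD}
E_1^{p,q}=\prod\h^q(G_1^{r_1}\times\dots\times G_n^{r_n},F)\Longrightarrow\Ext^{p+q}(G_1,\dots,G_n;F).
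\end{equation}
The products are finite, and the sequence is functorial in the $G_j$ and in $F$.

For a complex $C$ on the smooth site of an affine scheme $S$, put
\[\E^i(C)=\Ext^i(G_{1,\QQ}\otimes\dots\otimes G_{n,\QQ},C).\]
The same resolutions compute these groups. They commute with filtered colimits of sheaves and with affine limits of base schemes. For $g:Y\to S$, the group $\E^i(\R g_*C)$ is the group $\E^i(C)$ formed over $Y$. By Lemma \ref{trace}$(b)$, if $H$ is locally of finite presentation then
\begin{equation}\label{rat}
\Ext^i(G_1,\dots,G_n;H)\otimes\QQ=\E^i(H_\QQ).
\end{equation}

Finally, $\E^i(F)=0$ for all $i$ if $F$ is discrete. Indeed, by Lemma \ref{discrete}$(b)$ the spectral sequence is then the same as for $G_j=0$. That lemma extends to arbitrary affine $S$ by passage to the limit, because an \'etale sheaf on $S$ is a filtered colimit of inverse images from schemes of finite type over $\ZZ$.

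\subsection{Multi-extensions and torsion}

\begin{lem}\label{torsion}
For every abelian fppf sheaf $F$, the groups $\Ext^i(G_1,\dots,G_n;F)$ are torsion-free for $i<n$. If the group of degree $n-1$ vanishes, the $m$-torsion subgroup in degree $n$ is $\Hom(G_1[m]\otimes\dots\otimes G_n[m],F)$.
\end{lem}

\begin{proof}
Put $\mathcal K=G_1\ot\cdots\ot G_n$. Since $G_j$ is divisible, $G_j\ot\ZZ/m=G_j[m][1]$. The complex $\mathcal K\ot\ZZ/m$ is the derived tensor product of these complexes over $\ZZ/m$. So it lies in degrees $\leq-n$, and its cohomology in degree $-n$ is $\bigotimes G_j[m]$. Now use the long exact sequence of the triangle $\mathcal K\xrightarrow{m}\mathcal K\to\mathcal K\ot\ZZ/m$.
\end{proof}

\subsection{Multi-extensions by admissible complexes}

\begin{lem}\label{field}
Let $S$ be the spectrum of a field $k$ and let $\cG$ be a simple group.
\begin{description}
\item[$(a)$] If $\cG$ is an abelian variety, $\E^i(\cG_\QQ)=0$ for all $i$.
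\item[$(b)$] If $\cG$ is a torus, $\E^0(\cG_\QQ)=0$. If moreover $n\geq3$, then $\E^i(\cG_\QQ)=0$ for all $i$.
\item[$(c)$] If $\cG=\GG_a$, then $\E^i(\cG_\QQ)=0$ for $i<n$.
\end{description}
\end{lem}

\begin{proof}
Using the trace, we may extend $k$ so that $\cG$, if it is a torus, and the toric parts of the $G_j$ are split. Multiplication by $2$ on all the $G_j$ induces an endomorphism $\phi$ of \eqref{BD}. On the abutment $\phi=2^n$. Let $X$ be one of the semi-abelian varieties $\prod G_j^{r_j}$.

If $\cG$ is semi-abelian, every morphism $X\to\cG$ is the sum of a constant and a homomorphism. So $(\phi-1)(\phi-2)$ kills the row $q=0$.

If $\cG$ is an abelian variety, Weil's extension theorem shows that $\cG$ on $X_{\text{\'et}}$ is the direct image from the generic point. So the other rows vanish rationally, which proves $(a)$.

If $\cG=\GG_m$, the rows $q\geq2$ vanish rationally. The group $\Pic(X)$ is a quotient of the Picard group of the abelian quotient of $X$. By the theorem of the cube, $(\phi-2)(\phi-4)$ kills the row $q=1$. This proves $(b)$.

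For $\GG_a$, the K\"unneth formula identifies the complex computing $\E^*$ with the tensor product over $k$ of the complexes $\R\Hom(G_j,\GG_a)$. Each of them lies in degrees $\geq1$, since $\Hom(G_j,\GG_a)=0$.
\end{proof}

\begin{prop}\label{bound}
Let $S$ be affine of finite type over $\ZZ$, and let $C$ be an admissible complex in degrees $\geq0$. Then $\E^0(C)=0$. If $n\geq3$, or if $C$ comes from a coherent module, then $\E^i(C)=0$ for $i<n$.
\end{prop}

\begin{proof}
By \eqref{cousin} it suffices to prove the same vanishing, over $S_t$, for the sheaves $\cH^q_t(C)$ with $q\geq0$. The functors $\E^i$ commute with filtered colimits and vanish on discrete sheaves. So we are reduced to the sheaves $i_{t*}\cG_\QQ$ with $\cG$ simple, and to $\cG=\GG_a$ in the coherent case. Apply Lemma \ref{field}.
\end{proof}

\subsection{Multi-extensions of at least three semi-abelian schemes}

We first record two reductions. Let $S=\spec R$ and let $H$ satisfy (F).

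If $H$ is smooth, its identity component $H^0$ is an open subgroup of finite presentation \cite[$\mathrm{VI_B}$ 3.10 and 5.5]{SGA3}. The quotient $H/H^0$ is discrete, because every component of a geometric fibre is met by an \'etale local section. Hence $\E^i(H_\QQ)=\E^i(H^0_\QQ)$, and this remains true after base change. So we may assume that $H$ is flat and of finite presentation.

The groups $H$ and $G_j$ then descend, with their properties, to a finitely generated subring $R_0\subset R$; see \cite[\S\S8, 9, 11]{EGAIV}, and \cite[X 8.7]{SGA3} for the semi-abelian condition. After enlarging $R_0$, a given class in $\E^i(H_\QQ)$ descends too.

\begin{thm}\label{thmA}
Let $n\geq3$ and let $H$ satisfy {\rm(F)}. Then $\Ext^i(G_1,\dots,G_n;H)=0$ for $i<n$, and for every $m\geq1$
\[\Ext^n(G_1,\dots,G_n;H)[m]\cong\Hom(G_1[m]\otimes\dots\otimes G_n[m],H).\]
\end{thm}

\begin{proof}
By the local-to-global spectral sequence, it suffices to prove the vanishing for affine $S$. By Lemma \ref{torsion} and \eqref{rat}, it suffices to prove that $\E^i(H_\QQ)=0$ for $i<n$. By the above reductions we may assume that $S$ is of finite type over $\ZZ$ and that $H$ is flat of finite type. Apply Theorem \ref{structure} and Proposition \ref{bound}. The formula in degree $n$ then follows from Lemma \ref{torsion}.
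\end{proof}

\begin{rem}\label{sharp}
Let $k$ be algebraically closed, let $n\geq3$, and let the $G_j$ be nonzero abelian varieties. Then $\Ext^n(G_1,\dots,G_n;H)\neq0$ for every algebraic group $H$ of positive dimension. Indeed, by Theorem \ref{thmA} the functor $\Ext^n$ is left exact on algebraic groups. So we may assume that $H$ is $\GG_m$, an abelian variety or $\GG_a$.

In the first two cases there are nonzero multilinear morphisms on the $\ell$-torsion, for any prime $\ell$ invertible in $k$. For $\GG_a$ in characteristic $p$, multiply together nonzero homomorphisms $G_j[p]\to\GG_a$. For $\GG_a$ in characteristic $0$, the K\"unneth formula gives $\Ext^n=\bigotimes\h^1(G_j,\cO)\neq0$.

The hypothesis on the $G_j$ cannot be weakened to smoothness with connected fibres: the product $\GG_a^n\to\GG_a$ is a nonzero class in degree $0$.
\end{rem}

\subsection{Biextensions of semi-abelian schemes}

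We now take $n=2$. By \cite[VII 3.6.5]{SGA7}, $\Biext^i(G_1,G_2;H)=\Ext^i(G_1,G_2;H)$ for $i=0,1$. These groups are torsion-free by Lemma \ref{torsion}.

\begin{thm}\label{thmB}
Let $H$ satisfy {\rm(F)}. Then $\Biext^0(G_1,G_2;H)=0$, and a biextension of $(G_1,G_2)$ by $H$ is trivial as soon as it is trivial over the geometric maximal points of $S$. Over an algebraically closed field,
\[\Biext^1(G_1,G_2;H)\cong\Hom(\GG_m,H)\otimes\Hom(A_1,A_2^*),\]
where $A_j$ is the abelian quotient of $G_j$.
\end{thm}

\begin{proof}
The vanishing of $\Biext^0$ is proved in the same way as Theorem \ref{thmA}. It implies that $\Biext^1$ is a Zariski sheaf, so we may assume that $S=\spec R$. It suffices to show that a class $\beta\in\E^1(H_\QQ)$ which vanishes at the geometric maximal points is zero.

Descend $\beta$ to a finitely generated subring $R_0\subset R$, as before. Each maximal point of $\spec R_0$ is the image of a maximal point of $S$. Moreover $\E^1(H_\QQ)$ injects under field extensions. Indeed, a class killed by a field extension is killed by a finitely generated subalgebra, hence by a finite extension, and we can apply the trace. So we may assume that $S$ is of finite type over $\ZZ$, that $H$ is flat of finite type, and that $\beta$ vanishes at the maximal points $\eta$. By \eqref{nil} and the coherent case of Proposition \ref{bound}, we may also assume that $S$ is reduced.

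Define $C$ by the triangle
\[C\longrightarrow H_\QQ\longrightarrow\bigoplus_\eta\R\eta_*H_{\eta,\QQ}.\]
It lies in degrees $\geq0$, and it is admissible by Theorem \ref{structure}. We must show that $\E^1(C)=0$.

The sheaf $\cH^0(C)$ is discrete. To see this, let $A$ be a test ring and let $x\in H(A)$ be generically zero. The point $x$ factors through an affine open subset of $H$. Its two inverse images in $H(A\otimes_{A_0}A)$ agree generically, so they are equal. By flat descent $x$ comes from $H(A_0)$.

It follows that $\tau^{\geq1}C$ is admissible and that $\E^1(C)=\E^1(\tau^{\geq1}C)$. This group vanishes by Proposition \ref{bound}, applied to $(\tau^{\geq1}C)[1]$.

Finally, let the base be an algebraically closed field and let $T$ be the maximal torus of $H$. The sheaf $(H/T)_\QQ$ is a successive extension of discrete sheaves, copies of $\GG_a$ and abelian varieties. By Lemmas \ref{field} and \ref{torsion}, $\Biext^i(G_1,G_2;H/T)=0$ for $i=0,1$. So we may replace $H$ by $T=\Hom(\GG_m,H)\otimes\GG_m$. The formula then follows from Grothendieck's isomorphisms
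\[\Biext^1(G_1,G_2;\GG_m)\cong\Biext^1(A_1,A_2;\GG_m)\cong\Hom(A_1,A_2^*)\]
of \cite[VIII 3.6.1 and 3.2]{SGA7}.
\end{proof}

\begin{thm}\label{thmC}
Let $G_1,G_2$ be semi-abelian schemes over a scheme $S$.
\begin{enumerate}
\item Let $H'$ satisfy {\rm(F)} and assume that its fibres at the maximal points of $S$ contain no nonzero torus. If $H$ is an extension of $H'$ by a torus $T$, then push-down is an equivalence
\[\bBiext(G_1,G_2;T)\cong\bBiext(G_1,G_2;H).\]
\item Let each $G_j$ be an extension of an abelian scheme $A_j$ by a torus $T_j$, and let $H$ satisfy {\rm(F)}. Then pull-back is an equivalence
\[\bBiext(A_1,A_2;H)\cong\bBiext(G_1,G_2;H).\]
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to check that these functors are bijective on $\Biext^0$ and $\Biext^1$.

(1) The maximal torus of a group over a field is defined over that field, so the groups $\Hom(\GG_m,H'_{\bar\eta})$ vanish. By Theorem \ref{thmB}, $\Biext^i(G_1,G_2;H')=0$ for $i=0,1$. Use the long exact sequence of $0\to T\to H\to H'\to0$.

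(2) The abelian quotient of a torus is zero. By Theorem \ref{thmB}, the groups $\Biext^i(T_1,G_2;H)$ and $\Biext^i(A_1,T_2;H)$ vanish for $i=0,1$. Use the long exact sequences in the first variable and then in the second.
\end{proof}

\begin{rem}
Theorem \ref{thmB} shows, for instance, that there are no nontrivial biextensions of semi-abelian schemes by a N\'eron model of an abelian variety, by a flat unipotent group scheme of finite presentation, or by the universal vector extension of an abelian scheme. When the toric rank of $H$ varies, Theorem \ref{thmB} determines a biextension by its generic fibres, but we do not describe which generic fibres occur.
\end{rem}

\end{document}
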